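# A uniform bound on the spin in the N-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a collision of the Newtonian N-body problem the normalized configuration converges: there is no infinite spin. We prove a bound on the spin which requires no collision and is the same for all orbits. As long as twice the kinetic energy exceeds the potential by a fixed factor greater than one, the part of the normalized curve where the normalized potential is at most $\Lambda$ has length at most $C\log(2+\Lambda)$. The constant depends only on that factor, the number of bodies, the dimension and a lower bound on the mass ratios. The hypothesis holds for all time at nonnegative energy, during every sufficiently close approach to total collision, and near every singularity. Both the hypothesis and the logarithm are sharp. The bound extends to clusters in a tidal field, and nothing is assumed about central configurations.

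## 1 Introduction

Consider $n\ge2$ bodies in $\mathbb R^d$, with masses $m_i\ge\mu>0$ of sum one and center of mass at the origin. They move according to

$$\ddot q=\nabla U(q),\qquad U(q)=\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad r_{ij}=|q_i-q_j|. \tag{1}$$

Norms and gradients of configurations refer to the inner product $\langle q,p\rangle=\sum m_i\,q_i\cdot p_i$. The energy is $h=\frac12|\dot q|^2-U(q)$.

We write $r=|q|$ for the size and $s=q/r$ for the *normalized configuration*, a point of the unit sphere $\mathcal S$. The *normalized potential* $U(s)=rU(q)$ is comparable to $r/\min r_{ij}$, so it measures how close $s$ is to a partial collision. The critical points of $U$ on $\mathcal S$ are the normalized *central configurations*.

At a total collision, $s(t)$ approaches the set of central configurations [3]. This set is invariant under rotations, and is not known to be finite modulo rotations. The infinite spin problem [18, 1] asks whether $s(t)$ converges.

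Moeckel and Montgomery [10] proved convergence in the plane when the limiting shape is isolated. Under the same assumption, their theorem was extended to partial collisions in [6, 16]. Pinzari and Zgliczyński [12] treated non-collinear total collisions in space, and Yu and Zhao [19] treated higher dimensions. Wang and Yu [17] then proved, with no isolation assumption and in every dimension, that $s(t)$ has finite length at every collision and along every parabolic motion.

These theorems concern the end of a single orbit, and their constants come from the local structure of $U$ at its limit set. They do not cover the orbits which pass close to a collision and miss it. Such an orbit may remain near a central configuration for an arbitrarily long rescaled time, leave it, visit another, and form close subsystems on the way. One would like to know how far it can turn, and whether the answer survives the bifurcations of central configurations as the masses vary. Our answer is the following statement, a consequence of the more general Theorem 1 below.

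**Theorem A.** *Let $0<\varepsilon\le1$. There is $C=C(n,d,\mu,\varepsilon)$ with the following property. Suppose that a solution of (1) satisfies*

$$|\dot q|^2\ge(1+\varepsilon)\,U(q) \tag{V}$$

*on a time interval $J$. Then, for every $\Lambda>0$,*

$$\int_{\{t\in J:\ U(s(t))\le\Lambda\}}|\dot s|\,dt\ \le\ C\log(2+\Lambda).$$

Condition (V) is equivalent to $2h\ge-(1-\varepsilon)U(q)$. It therefore holds:

- for all time, with $\varepsilon=1$, if $h\ge0$;
- with $\varepsilon=\frac12$ whenever $4|h|r\le\mu^3$, whatever the angular momentum (see (3) below);
- with $\varepsilon=\frac12$ near any singularity, collision or not, since there $U(q)\to\infty$ by Painlevé's theorem [11].

In each case, a normalized curve of large length $\ell$ must contain an encounter with $\min r_{ij}/r\le e^{-c\ell}$. The theorem is false for $\varepsilon=0$, and the logarithm cannot be improved (Remark 4.1).

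We now describe the proof and its sources. After McGehee's blow-up [9], $s$ obeys a damped second-order gradient equation. Wang and Yu apply the Łojasiewicz inequality to a modified energy of Haraux and Jendoubi [7, 2], to which they add the square of the perturbation. We use the same kind of energy where $U(s)$ is bounded. We replace the local inequality by a global comparison with a semialgebraic curve of least slope, an idea due to Kurdyka and D'Acunto for gradient flows [8, 4]. This gives uniformity in the orbit and in the masses.

The remaining difficulty is that, for a general orbit, the damping changes sign and is unbounded, and $s$ leaves every collision-free compact set. We show that the times of small or large damping contribute a bounded length. We then show that each shell $\{P\le U\le2P\}$ is occupied for a rescaled time $O(P^{-1/2})$, which exactly offsets the speed $O(P^{1/2})$ attained there.

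Convergence at collisions is the theorem of [17], and we only recover it (Corollary 3). What is new is the uniform bound and its consequences. We do not settle the finiteness of central configurations [14], and we do not know whether $C$ can be taken independent of $\mu$.

## 2 Reduction of translations

From now on the $n$ bodies may be a cluster inside a larger system. We choose the unit of time so that their masses have sum one, and we let $q$ be their positions relative to their own center of mass. Then

$$\ddot q=\nabla U(q)+f(t), \tag{2}$$

where the continuous term $f$, with $\sum m_if_i=0$, is the tidal force of the other bodies. From $r^2=\sum_{i<j}m_im_jr_{ij}^2$ we get

$$U(s)\ge u:=\mu^3\qquad\text{on }\mathcal S. \tag{3}$$

We fix $\varepsilon\in(0,1]$ and the constants

$$\eta=\frac{\varepsilon u}{16},\qquad a=\frac{\sqrt{\varepsilon u}}2,\qquad K=\frac4{a^2}.$$

The letters $C,c$ denote positive constants depending only on $n,d,\mu,\varepsilon$. We write $C_\Lambda,c_\Lambda$ when they may also depend on $\Lambda$.

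**Definition 2.1.** A collision-free solution of (2) is *admissible* on an interval $J$ if it satisfies (V) there, and if there are $0\le r_-\le r_+\le\infty$ such that, on $J$,

$$r_-\le r\le r_+,\qquad r^2|f|\le\eta\Big(\frac r{r_+}+\frac{r_-}r\Big). \tag{T}$$

Admissibility is preserved by time reversal. When $f=0$, condition (T) holds with $r_-=0$ and $r_+=\infty$.

**Lemma 2.1.** *Suppose that the other bodies have total mass $M'$ and stay at distance at least $D$ from the convex hull of the cluster. If $2M'r^3\le\eta D^3$ on $J$, then (T) holds.*

**Proof.** On the convex hull, the external acceleration field $F$ has Lipschitz constant at most $2M'/D^3$. Write $F_i$ for its value at body $i$. Then

$$|f|^2=\sum_{i<j}m_im_j|F_i-F_j|^2\le(2M'/D^3)^2r^2.$$

Take $r_-=0$ and $r_+^3=\eta D^3/(2M')$. Then $r^2|f|\le\eta(r/r_+)^3\le\eta r/r_+$. ∎

## 3 McGehee blow-up

Let the solution be admissible on $J$. Put

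$$d\tau=r^{-3/2}dt,\qquad v=r^{1/2}\dot r,\qquad w=r^{3/2}\dot s,\qquad b=r^2f.$$

A prime denotes $d/d\tau$. From here on, $U$ without an argument means $U(s)$, and $G=\nabla U(s)+U(s)s$ is the gradient of $U$ on $\mathcal S$. Equation (2) becomes

$$\begin{aligned}r'&=vr,& v'&=\tfrac12v^2+|w|^2-U+\langle b,s\rangle,\\ s'&=w,& w'&=G-\tfrac12vw-|w|^2s+b-\langle b,s\rangle s.\end{aligned} \tag{4}$$

Condition (V) reads $v^2+|w|^2\ge(1+\varepsilon)U$. Set

$$y_+=\eta r/r_+,\qquad y_-=\eta r_-/r,\qquad y^2=y_+^2+y_-^2.$$

Then

$$0\le y_\pm\le\eta,\qquad y_\pm'=\pm vy_\pm,\qquad |b|\le\varepsilon u/8,\qquad |b|^2\le2y^2. \tag{5}$$

The *length* carried by a set of times is the integral of $|\dot s|\,dt=|w|\,d\tau$ over it. Its *duration* is its measure in $\tau$.

### The turning interval

By (V), the quantity $v^2+|w|^2-U$ is at least $\varepsilon U$ and also at least $\varepsilon|w|^2/2$. Averaging these two bounds and using (3)–(5) gives

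$$v'\ge\tfrac38\varepsilon U+\tfrac14\varepsilon|w|^2-\tfrac12v^2.$$

Hence

$$v^2\le\tfrac14\varepsilon U\quad\Longrightarrow\quad v'\ge\tfrac14\varepsilon\,(U+|w|^2). \tag{6}$$

This applies whenever $|v|\le a$. So $J$ consists of three consecutive, possibly empty, intervals, on which $v<-a$, $|v|\le a$ and $v>a$ respectively.

On the middle interval, (6) gives $\int(U+|w|^2)\,d\tau\le8a/\varepsilon$. Its duration and its length are therefore at most $C$. Time reversal exchanges the other two intervals, so it suffices to study the one where $v>a$.

### A monotone quantity

Define

$$Z=2U-|w|^2+K(y_+^2-y_-^2).$$

By (4) and (5), $Z'=v|w|^2-2\langle w,b\rangle+2Kvy^2$. When $v>a$,

$$2|\langle w,b\rangle|\le\tfrac12v|w|^2+\frac{4y^2}v\le\tfrac12v|w|^2+Kvy^2,$$

and so

$$Z'\ge\tfrac12v|w|^2+Kvy^2. \tag{7}$$

Since $K\eta^2\le u/16$, the definition of $Z$ and the equation for $v'$ give

$$U-Z\le|w|^2\le3U-Z,\qquad v'\ge\tfrac12v^2+\tfrac12U-Z. \tag{8}$$

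In particular, $Z\le3U$. For $\Lambda\ge u$ we define the *main interval*

$$I_\Lambda=\{\tau:\ 0<Z\le3\Lambda,\quad a<v<\sqrt{12\Lambda}\,\}.$$

**Proposition 3.1.** *The set $I_\Lambda$ is an interval. The times outside $I_\Lambda$ at which $v>a$ and $U\le\Lambda$ have duration at most $C$ and length at most $C_\Lambda$. Those among them at which $U\ge\Lambda/2$ have length at most $C$.*

**Proof.** We work on the interval where $v>a$. There $Z$ is nondecreasing, by (7).

First consider the initial interval where $Z\le0$. On it $v'\ge(v^2+U)/2$. Hence, for any $P>0$, its times with $U\ge P$ have duration at most

$$\int_0^\infty\frac{2\,dv}{v^2+P}=\frac\pi{\sqrt P}. \tag{9}$$

Put $z=\sqrt{-Z}$. Where $z>0$, (7) and (8) give $z'\le-vz/4$ and $v'\ge v^2/2+z^2$. Therefore

$$\Big(\arctan\frac zv\Big)'=\frac{vz'-zv'}{v^2+z^2}\le-\frac34z,$$

and so $\int z\,d\tau\le2\pi/3$. Also $|w|\le\sqrt{3U}+z$, by (8). Applying (9) with $P=u$ and with $P=\Lambda/2$ gives the required bounds on this interval.

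Now let $Z>0$. A time with $U\le\Lambda$ lies in the interval $\{0<Z\le3\Lambda\}$. On that interval, $v^2\ge12\Lambda$ implies $v'\ge v^2/4$, by (8). So the times with $v^2\ge12\Lambda$ form a final subinterval, of duration at most $2/\sqrt{3\Lambda}$, and what precedes it is $I_\Lambda$. On the final subinterval, $U\le\Lambda$ implies $|w|\le\sqrt{3\Lambda}$. These times therefore carry length at most $2$. ∎

## 4 Main result

**Theorem 1.** *Let a solution of (2) be admissible on $J$.*

*(a) For every $P>0$, the times of $J$ at which $P\le U(s)\le2P$ carry length at most $C=C(n,d,\mu,\varepsilon)$.*

*(b) Fix the masses and $\Lambda$. There is a function $\omega$, independent of the solution and of $J$, with $\omega(\sigma)\to0$ as $\sigma\to0$, such that the times at which $U(s)\le\Lambda$ and $|w|\le\sigma$ carry length at most $\omega(\sigma)$.*

Part (b) says that slow motion produces almost no displacement, however long it lasts. In particular, a passing orbit cannot creep along the rotation orbit of a central configuration, or along a continuum of them.

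The theorem rests on two lemmas, which are proved in Section 5.

**Lemma 4.1.** *There is $P_0=P_0(n,d,\mu)\ge u$ such that, for $P\ge P_0$, the times of $I_{2P}$ with $P\le U\le2P$ have duration at most $C/\sqrt P$.*

**Lemma 4.2.** *For $\Lambda\ge u$, the times of $I_\Lambda$ with $U\le\Lambda$ carry length at most $C_\Lambda$. For fixed masses, those with $|w|\le\sigma$ carry a length which tends to zero with $\sigma$, uniformly over admissible solutions.*

**Proof of Theorem 1.** By Section 3, we may assume that $v>a$ on $J$. The turning interval contributes at most $C$ to (a) and at most $C\sigma$ to (b).

Let $P\ge P_0$. Proposition 3.1, with $\Lambda=2P$, bounds the length of the shell outside $I_{2P}$. On $I_{2P}$, (8) gives $|w|\le\sqrt{6P}$ in the shell, so Lemma 4.1 bounds the rest.

If $P<P_0$, the shell lies in $\{U\le2P_0\}$. We then use Proposition 3.1 and Lemma 4.2 with $\Lambda=2P_0$. This proves (a).

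In (b), the times outside $I_\Lambda$ contribute at most $C\sigma$, by Proposition 3.1. Lemma 4.2 handles the others. ∎

Theorem A follows by covering $\{u\le U\le\Lambda\}$ with at most $C\log(2+\Lambda)$ shells. The next consequence bounds the number of turns of each pair of bodies.

**Corollary 2.** *On an admissible interval, the times with $U(s)\le\Lambda$ contribute at most $C\Lambda$ to the total variation of each direction $(q_i-q_j)/r_{ij}$.*

**Proof.** We have $|s_i-s_j|\ge\mu^2/U$ and $|\dot s_i-\dot s_j|\le|\dot s|/\mu$. So the direction moves with speed at most $\mu^{-3}U|\dot s|$. Sum Theorem 1(a) over $P=\Lambda/2,\Lambda/4,\dots$ ∎

**Corollary 3** (Wang and Yu [17]). *If a cluster collides at time $T$, while the other bodies tend to points different from the collision point, then $s(t)$ has finite length as $t\to T$, and so converges.*

**Proof.** The classical collision estimates ([15]; see also [17, §4]) say that $r\asymp(T-t)^{2/3}$, that $|\dot q|^2\asymp(T-t)^{-2/3}$, and that the internal energy of the cluster is bounded. Hence $U(s)$ is bounded and $|\dot q|^2/U(q)\to2$. By Lemma 2.1, the solution is admissible near $T$ with $\varepsilon=\frac12$. Apply Theorem 1(a) to finitely many shells. ∎

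Uniformity also gives continuous dependence of the limit on the orbit, within each critical level.

**Corollary 4.** *Fix the masses. Let $q^k$ and $q$ be solutions of (1) on $[0,T_k)$ and $[0,T)$ which end in total collision, with limits $s^k_*$ and $s_*$. Suppose that the initial data of $q^k$ converge to those of $q$, that $T_k\to T$, and that $U(s^k_*)\to U(s_*)$. Then $s^k_*\to s_*$.*

**Proof.** Take $\varepsilon=\frac12$ and $y_\pm=0$, so that $Z'=v|w|^2$. Recall that at a total collision $w\to0$ and $v\to-\sqrt{2U(s_*)}<-a$ (see [17, §4]).

Put $\Lambda=U(s_*)+1$. Let $\theta>0$ be so small that $U<\Lambda$ within distance $3\theta$ of $s_*$, and choose $\sigma$ with $\omega(\sigma)<\theta/2$. If $t_0$ is close to $T$ and then $k$ is large,

$$|s^k(t_0)-s_*|<\theta,\qquad Z^k(t_0)-2U(s^k_*)<a\sigma\theta/2 .$$

The identity $d^2(r^2)/dt^2=2U(q)+4h$ shows that $r^2+2|h|(t-t_0)^2$ is convex along each solution. Hence $r^k$ is uniformly small on $[t_0,T_k)$, and (V) holds there. Since $v^k<-a$ near $T_k$, Section 3 shows that $v^k<-a$ on all of $[t_0,T_k)$. It follows that $\int|w^k|^2d\tau<\sigma\theta/2$ on this interval.

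By Theorem 1(b), the times after $t_0$ with $U\le\Lambda$ carry length at most

$$\omega(\sigma)+\sigma^{-1}\int|w^k|^2d\tau<\theta.$$

Thus $s^k$ stays within $2\theta$ of $s_*$, and $\theta$ is arbitrarily small. ∎

**Remark 4.1 (sharpness).** A planar relative equilibrium satisfies $|\dot q|^2=U(q)$. It has constant $U(s)$ and infinite length. So $\varepsilon=0$ is not allowed.

For the logarithm, take $n=3$. Start with a circular binary and a distant third body, receding fast enough that $h>0$. If the initial distance is large, the tidal acceleration of the binary has arbitrarily small integral over $t>0$. Its relative position $\xi$ and velocity $\dot\xi$ therefore have norms between positive constants for all $t>0$, while $r\asymp t$. Hence $U(s)\asymp t$. The $\xi$-component of $\dot s$ is $\dot\xi/r-\xi\dot r/r^2$, which has norm comparable to $1/t$. So, for large $\Lambda$, the length in $\{U\le\Lambda\}$ is at least a positive multiple of $\log\Lambda$.

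## 5 Proof of Lemmas 4.1 and 4.2

We use the following estimates on $\mathcal S$, proved in Appendix A:

$$|G|\le CU^2,\qquad \|DG\|\le CU^3,\qquad |G|\ge cU^2\quad\text{if }U\ge P_0. \tag{10}$$

We have $U'=\langle G,w\rangle$. Since $G\perp s$, equations (4) and (5) give

$$\begin{aligned}\langle G,w\rangle'&=|G|^2+\langle DG\,w,w\rangle-\tfrac12v\langle G,w\rangle+\langle G,b\rangle\\&\ge\tfrac12|G|^2-\big(\|DG\|+\tfrac14v^2\big)|w|^2-2y^2.\end{aligned} \tag{11}$$

**Lemma 5.1.** *For $\Lambda\ge u$,*

$$\int_{I_\Lambda}|w|^2d\tau\le C\sqrt\Lambda,\qquad\int_{I_\Lambda}y^2d\tau\le C.$$

**Proof.** The second bound follows from $(y_+^2-y_-^2)'=2vy^2\ge2ay^2$ and (5).

For the first, put $W=\sqrt Z$ and $\gamma=\sqrt{\varepsilon/12}$. By (7), $W'\ge v|w|^2/(4W)\ge0$. There are two cases.

- If $v\ge\gamma W$, then $W'\ge\gamma|w|^2/4$.
- If $v\le\gamma W$, then $v^2\le\varepsilon Z/12\le\varepsilon U/4$, and (6) gives $v'\ge\varepsilon|w|^2/4$.

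Hence the locally Lipschitz function $\Psi=W+\min(v,\gamma W)$ satisfies $\Psi'\ge c|w|^2$ almost everywhere. On $I_\Lambda$ it takes values between $0$ and $2\sqrt{3\Lambda}$. Integrating gives the bound. ∎

### Motion near partial collisions

**Proof of Lemma 4.1.** Fix a smooth function $\chi$, with $0\le\chi\le1$, which equals $1$ on $[1,2]$ and is supported in $[\frac12,4]$. On $I_{2P}$ define

$$A=P^{-3}\chi(U/P)\,\langle G,w\rangle.$$

On this interval $v^2\le24P$. Where $U\le4P$, (8) and (10) give

$$|w|^2\le12P,\qquad |G|\le CP^2,\qquad\|DG\|\le CP^3.$$

Since $P\ge u$, it follows that $|A|\le C$.

Differentiating the cutoff produces the term $P^{-4}\frac{d\chi}{dx}(U/P)\langle G,w\rangle^2$, of absolute value at most $C|w|^2$. So (11) yields

$$A'\ge\tfrac12P^{-3}\chi(U/P)|G|^2-C|w|^2-Cy^2.$$

The first term on the right is nonnegative. By (10), it is at least $cP$ when $P\le U\le2P$.

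Let $\Theta$ be the duration of the times of $I_{2P}$ in this shell. Integrating over $I_{2P}$ and using Lemma 5.1, we find

$$cP\,\Theta\le C+C\sqrt P.$$

Since $P\ge u$, this gives $\Theta\le C/\sqrt P$. ∎

### Motion away from partial collisions

**Proof of Lemma 4.2.** Now let $\chi$ be a smooth function, with $0\le\chi\le1$, equal to $1$ on $(-\infty,\Lambda]$ and to $0$ on $[2\Lambda,\infty)$. By (10) and (11), on $I_\Lambda$ we have

$$\big(\chi(U)\langle G,w\rangle\big)'\ge\tfrac12\chi(U)|G|^2-C_\Lambda(|w|^2+y^2).$$

In view of (7), there is $\delta>0$, depending only on $n,d,\mu,\varepsilon,\Lambda$, such that the function

$$E=Z+\delta\chi(U)\langle G,w\rangle$$

satisfies

$$E'\ge c_\Lambda\big(|w|^2+y^2+\chi(U)|G|^2\big). \tag{12}$$

Thus $E$ is nondecreasing on the whole of $I_\Lambda$, including the excursions to $U>\Lambda$.

Let $\mathcal T$ be the set of times of $I_\Lambda$ with $U\le\Lambda$. At these times, the point $x=(s,w,y_+,y_-)$ belongs to the compact set

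$$\mathcal K=\{x:\ s\in\mathcal S,\ U(s)\le\Lambda,\ w\perp s,\ |w|^2\le3\Lambda,\ 0\le y_\pm\le\eta\},$$

and $E$ coincides with

$$E_0(x)=2U-|w|^2+\delta\langle G,w\rangle+K(y_+^2-y_-^2).$$

Put $g=(|w|^2+|G|^2+y^2)^{1/2}$. Then (12) gives $E'\ge c_\Lambda g^2$ on $\mathcal T$.

Along any $C^1$ curve in $\mathcal K$,

$$dE_0=2\langle G,ds\rangle-2\langle w,dw\rangle+\delta\langle DG\,ds,w\rangle+\delta\langle G,dw\rangle+2K(y_+dy_+-y_-dy_-).$$

Hence $|dE_0|\le C_\Lambda\,g\,|dx|$. The set $\mathcal K$ and the functions $E_0,g$ depend semialgebraically on the masses, and $\mathcal K$ lies in a ball independent of them. For $\zeta\in E_0(\mathcal K)$, define

$$\psi(\zeta)=\min\{g(x):\ x\in\mathcal K,\ E_0(x)=\zeta\}.$$

By Lemma B.1, $\psi$ has finitely many zeros and

$$\int_{E_0(\mathcal K)}\frac{d\zeta}{\psi(\zeta)}\le C_\Lambda. \tag{13}$$

Times with $g=0$ carry no length. At the other times of $\mathcal T$ we have $E'>0$, so those at which $\psi(E)=0$ form a null set. At the remaining ones,

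$$|w|\le g\le\frac{E'}{c_\Lambda\,g}\le\frac{E'}{c_\Lambda\,\psi(E)}. \tag{14}$$

Since $E$ is monotone, we may change variables from $\tau$ to $E$. Then (13) and (14) give $\int_{\mathcal T}|w|\,d\tau\le C_\Lambda$, which is the first assertion.

For the second, note that $E$ is monotone and is bounded on $\mathcal T$. Hence $\int_{\mathcal T}g^2d\tau\le C_\Lambda$. The times of $\mathcal T$ with $g>\sigma^{1/4}$ thus have duration at most $C_\Lambda\sigma^{-1/2}$. Those among them with $|w|\le\sigma$ carry length at most $C_\Lambda\sigma^{1/2}$.

At the times with $g\le\sigma^{1/4}$ we have $\psi(E)\le\sigma^{1/4}$. By (14), they carry length at most

$$C_\Lambda\int_{\{\psi\le\sigma^{1/4}\}}\frac{d\zeta}{\psi(\zeta)}.$$

For fixed masses this bound does not depend on the solution. It tends to zero with $\sigma$, by (13) and dominated convergence. ∎

## Appendix A. Estimates on the potential

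The two upper bounds in (10) follow from $r_{ij}\ge\mu^2/U$ and (3). The lower bound is a quantitative form of Shub's lemma [13], and we include its proof.

Let $\rho=\min r_{ij}$ and $L=2/\mu$, so that $L\ge4$. Among the disjoint intervals $(\rho L^k,\rho L^{k+1}]$, with $0\le k\le\binom n2$, at least one contains no mutual distance. Call it $(R,LR]$. Then $r_{ij}\le R$ is an equivalence relation on the bodies. Its classes have diameter at most $R$ and are more than $LR$ apart.

Let $\xi_i$ be the position of body $i$ relative to the center of mass of its class. Then $\sum m_i\xi_i=0$, $|\xi_i|\le R$ and $|\xi|\le R$.

In $\langle\nabla U,\xi\rangle$, a pair within one class contributes $-m_im_j/r_{ij}$, and there is at least one such pair. Any other pair contributes at most $2Rm_im_j/(LR)^2$. Since $\sum_{i<j}m_im_j\le\frac12$,

$$\langle\nabla U,\xi\rangle\le-\frac{\mu^2}R+\frac1{L^2R}=-\frac{3\mu^2}{4R}.$$

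Therefore

$$|\nabla U|\ge\frac{3\mu^2}{4R^2}\ge\frac c{\rho^2}\ge cU^2.$$

On $\mathcal S$ we have $|G|^2=|\nabla U|^2-U^2$. This gives the last estimate in (10), for a suitable $P_0$.

## Appendix B. A semialgebraic length bound

We use two standard facts [5, Chapters 3, 6, 7].

1. *Semialgebraic choice.* A semialgebraic family of nonempty sets admits a semialgebraic selection.
2. *Uniform monotonicity.* Given a semialgebraic family of maps from subsets of $\mathbb R$ to $\mathbb R^p$, there is an integer $N_0$ with the following property. The domain of each map is a union of at most $N_0$ points and open intervals, and on each of these intervals the map is $C^1$ with monotone coordinates.

The following argument is the one used for gradient flows in [8, 4].

**Lemma B.1.** *Let $\mathcal K_m\subset\mathbb R^p$ be a semialgebraic family of compact sets contained in a ball of radius $R$. Let $E_m$ and $g_m\ge0$ be semialgebraic families of continuous functions on them. Suppose that $|dE_m|\le Lg_m|dx|$ along every $C^1$ curve in $\mathcal K_m$. Put*

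$$\psi_m(\zeta)=\min\{g_m(x):\ x\in\mathcal K_m,\ E_m(x)=\zeta\}.$$

*Then each $\psi_m$ has finitely many zeros, and $\int_{E_m(\mathcal K_m)}d\zeta/\psi_m(\zeta)$ is bounded independently of $m$.*

**Proof.** Choose a minimizer $x_m(\zeta)$ semialgebraically in $(m,\zeta)$, and decompose its domain as in the second fact. On each open interval, differentiate the identity $E_m(x_m(\zeta))=\zeta$. This gives

$$1\le L\,\psi_m(\zeta)\,\Big|\frac{dx_m}{d\zeta}\Big|.$$

So $\psi_m$ has no zero there, and the integral of $1/\psi_m$ over the interval is at most $L$ times the length of $x_m$. The coordinates of $x_m$ are monotone, so this length is at most $2pR$. The whole integral is therefore at most $2pRLN_0$. ∎
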